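\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Disjointness from weak mixing does not imply quasi-disjointness%
\thanks{{\em 2020 Mathematics Subject Classification:} 37A05, 37A10, 37A25.
{\em Key words and phrases:} joinings, quasi-disjointness, Kronecker factor,
simple systems, multipliers.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
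\maketitle

\begin{abstract}
We show that an ergodic system can be disjoint from every weakly mixing
system without being quasi-disjoint, in the sense of Berg, from itself. This
answers a question of Moreira, Richter and Robertson. The examples are the
maps $T$ obtained at irrational times from the suspension flow over a weakly
mixing simple automorphism $S$. We prove that: (i) $T$ is never quasi-disjoint
from itself. (ii) $T$ is disjoint from all weakly mixing systems iff no
nontrivial factor of $S$ embeds in a flow. (iii) For $S$ the Chacon map, $T$
is even a multiplier of the class of systems disjoint from weak mixing. We
also answer a question of Kousek: for every $k$ there are two ergodic systems
whose ergodic $k$-fold self-joinings are disjoint, although each system shares
an irrational rotation with a $(k+1)$-fold self-joining of the other.
\end{abstract}

\tableofcontents

\section*{Introduction}

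Two measure preserving systems are disjoint, in the sense of Furstenberg
\cite{Fu}, if the product measure is their only joining. The most visible
obstruction to disjointness is a common eigenvalue different from $1$. In
general there are many others, and it is natural to ask for which systems the
eigenvalues tell the whole story.

Throughout, a system is an automorphism of a standard probability space. The
Kronecker factor of an ergodic system is the factor generated by its
eigenfunctions. Two ergodic systems are {\em quasi-disjoint} if the product
measure is the only joining in which their Kronecker factors are independent.
The notion is due to Berg \cite{Be1}, and we use it in the form given by
Moreira, Richter and Robertson \cite{MRR}, who extended it to actions of
countable groups. The basic result is the following
(\cite{Be1}, \cite{Be2}, \cite{MRR}).

\begin{Th}\label{berg}
An ergodic measure distal system is quasi-disjoint from every ergodic system.
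In particular, it is disjoint from every ergodic system with which it has no
common eigenvalue other than $1$.
\end{Th}

Let $\cw^\perp$ be the class of ergodic systems disjoint from all weakly mixing
systems. The problem of describing it goes back to \cite{Fu}. Glasner and
Weiss \cite{GW89} showed that it contains non-distal systems. Glasner
\cite{Gl94} found non-distal multipliers of $\cw^\perp$, and Lema\'nczyk and
Parreau \cite{LP} showed that not every member is a multiplier; see \cite{FMZ}
for a recent account. The parallel problem for ergodicity has a clean answer:
a system is disjoint from all ergodic systems iff almost every two of its
ergodic components are disjoint (\cite{GLR}, see also \cite{GW24}).

Quasi-disjointness suggests an answer of the same kind for $\cw^\perp$, with
the Kronecker factor in place of the space of ergodic components. A weakly
mixing system has trivial Kronecker factor, so a system which is
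quasi-disjoint from every ergodic system lies in $\cw^\perp$. Moreira, Richter
and Robertson \cite{MRR} asked whether the converse holds.

We show that it does not. For an automorphism $S$ of $(\Omega,\nu)$ and an
irrational $\al\in(0,1)$, define $T=T_{S,\al}$ on $[0,1)\times\Omega$ by
\begin{equation}\label{defT}
T(s,\omega)=
\begin{cases}
(s+\al,\ \omega) & \text{if } s<1-\al,\\
(s+\al-1,\ S\omega) & \text{if } s\ge 1-\al .
\end{cases}
\end{equation}
Let $S$ be weakly mixing and nontrivial. Our results are these.
(i) $T$ is ergodic and is not quasi-disjoint from itself
(Lemma~\ref{eigen} and Proposition~\ref{notqd}).
(ii) If $S$ is 2-fold simple, then $T\in\cw^\perp$ iff no nontrivial factor of
$S$ embeds in a flow (Theorem~\ref{main}).
(iii) If $S$ is the Chacon map, then $T$ is a multiplier of $\cw^\perp$, so the
answer remains negative within that smaller class (Corollary~\ref{answer}).
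(iv) Every ergodic rotation with an eigenvalue of infinite order is the
Kronecker factor of a counterexample (Corollary~\ref{anyK}).

The reason for (i) and (ii) is easy to describe. Every rotation of the circle
$[0,1)$ lifts to the centralizer of $T$, and this destroys quasi-disjointness.
But a nontrivial joining with a weakly mixing system would provide a {\em
compact group} of such lifts. The obvious lifts do not form one, since a full
turn of the circle acts on the fibers by $S$. To produce the compact group we
adapt the analysis of joinings with simple systems due to Veech \cite{Ve} and
to del Junco and Rudolph \cite{JR}.

In the last section we use Theorem~\ref{berg} to settle a second question
about eigenvalues and disjointness, asked by Kousek \cite{Ko}: no finite order
of disjointness prevents two systems from each sharing a factor with a
self-joining of the other (Theorem~\ref{kdis}).

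\section{Joinings and simple systems}

We write $\T=\R/\Z$, identified with $[0,1)$, $m$ for Lebesgue measure on $\T$,
and $e(t)=e^{2\pi it}$. A general reference for this section is \cite{Gl}.

A {\em joining} of $(X,\mu,T)$ and $(Y,\kappa,V)$ is a $T\times V$-invariant
probability measure with marginals $\mu$ and $\kappa$. A joining of $k$ copies
of $T$ is a {\em $k$-fold self-joining}. If a factor of a system is ergodic,
then almost every ergodic component of the system projects onto the measure of
that factor. In particular, the ergodic components of a joining of ergodic
systems are joinings.

Let $\la=\int\la_y\ot\delta_y\,d\kappa(y)$ be a joining. Its {\em relative
square} over $Y$ is the invariant measure
$\int\la_y\ot\la_y\ot\delta_y\,d\kappa(y)$ on $X\times X\times Y$. We denote its
projection to $X\times X$ by $\la^{(2)}$. For real $f\in L^2(\mu)$,
\begin{equation}\label{square}
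\int f\ot f\,d\la^{(2)}=\|E_\la(f\mid Y)\|_2^2 .
\end{equation}
Hence $\la^{(2)}=\mu\ot\mu$ implies $\la=\mu\ot\kappa$.

The centralizer $C(T)$ is a closed subgroup of the Polish group $\Aut(\mu)$.
For $g\in C(T)$, the {\em graph joining} $\Delta_g$ is the image of $\mu$ under
$x\mapsto(x,gx)$. The map $g\mapsto\Delta_g$ is continuous and injective, and
so is a Borel isomorphism onto a Borel set.

A weakly mixing system $(\Omega,\nu,S)$ is {\em 2-fold simple} if each of its
ergodic 2-fold self-joinings is either $\nu\ot\nu$ or a graph joining. If
moreover $C(S)=\{S^n:n\in\Z\}$, it has {\em 2-fold minimal self-joinings}. In
that case it has no proper nontrivial factor \cite{JR}.

We say that $S$ {\em embeds in a flow} if $S=\Phi_1$ for a continuous
homomorphism $t\mapsto\Phi_t$ from $\R$ to $\Aut(\nu)$. Such a homomorphism can
always be realized by a measurable flow.

\section{The suspension of an automorphism}

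Let $(\Omega,\nu,S)$ be a nontrivial weakly mixing system, so that $\nu$ has no
atoms. Put $X=[0,1)\times\Omega$, $\mu=m\ot\nu$ and $\pi(s,\omega)=s$. The
{\em suspension flow} of $S$ is
$$
F_t(s,\omega)=\bigl(\{s+t\},\,S^{\lfloor s+t\rfloor}\omega\bigr),\qquad t\in\R .
$$
We fix an irrational $\al\in(0,1)$. The map (\ref{defT}) is $T=F_\al$.

\begin{Lemma}\label{eigen}
The spectrum of $T$ on $L^2(X)\ominus L^2(\T)$ is continuous. Thus $T$ is
ergodic and its Kronecker factor is $\pi:X\to\T$.
\end{Lemma}

\begin{proof}
This subspace is invariant under the flow. The map $F_1=\Id\times S$ has no
eigenvector in it, because $S$ is weakly mixing. Suppose $F_\al$ had one. The
spectral measure of that vector for the flow would be carried by a coset of
$\al^{-1}\Z$, and so would have an atom. The flow, and hence $F_1$, would then
have an eigenvector in the subspace, a contradiction.
\end{proof}

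\begin{Prop}\label{notqd}
$T$ is not quasi-disjoint from itself.
\end{Prop}

\begin{proof}
Consider the self-joining $\int_0^1\Delta_{F_t}\,dt$. Its image under
$\pi\times\pi$ is $m\ot m$. It is carried by the pairs
$((s,\omega),(s',\omega'))$ with $\omega'\in\{\omega,S\omega\}$, and these form
a $\mu\ot\mu$-null set.
\end{proof}

The flow $F_t\times F_t$ acts on the space of couplings of $\mu$, and the
self-joinings of $T$ are the points of period $\al$. The next lemma will show
that for simple $S$ these periodic points are fixed. The averaging argument is
that of \cite[Theorem 6.1]{JR}; for its discrete time form, in terms of periodic
couplings, see \cite[Section 4.2]{GLW}.

\begin{Lemma}\label{average}
Let $(G_t)$ be the suspension flow of a Borel automorphism $S_0$ of a standard
Borel space $\Omega_0$, and let $\la$ be a $G_\al$-invariant probability
measure on $[0,1)\times\Omega_0$. Then
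$$
\frac1\al\int_0^\al (G_t)_*\la\,dt=m\ot\eta
$$
for an $S_0$-invariant measure $\eta$. If $\la$ is ergodic, so is $\eta$. If
$\eta$ is weakly mixing, then $\la=m\ot\eta$.
\end{Lemma}

\begin{proof}
The average is invariant under the flow, and every such measure has the stated
form. If $A\subset\Omega_0$ is an invariant Borel set, then $[0,1)\times A$ is
invariant under the flow, so $\eta(A)=\la([0,1)\times A)$. This gives the
second claim.

If $\eta$ is weakly mixing, then $m\ot\eta$ is $G_\al$-ergodic by
Lemma~\ref{eigen}. It is an average of the $G_\al$-invariant measures
$(G_t)_*\la$, so $(G_t)_*\la=m\ot\eta$ for almost every $t$. Now apply
$G_{-t}$.
\end{proof}

For $u\in\T$ let
$$
\rho_u=\int_\T(\delta_s\ot\nu)\ot(\delta_{s+u}\ot\nu)\,ds .
$$
This is a self-joining of $T$ which is not a graph joining, and
$\int_\T\rho_u\,du=\mu\ot\mu$.

\begin{Prop}\label{joinings}
Let $S$ be 2-fold simple. Every ergodic 2-fold self-joining of $T$ is either
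some $\rho_u$, or the graph joining of a map $F_t\circ(\Id\times R)$ with
$t\in\R$ and $R\in C(S)$.
\end{Prop}

\begin{proof}
Let $\la$ be such a joining. The invariant function $\pi(x')-\pi(x)$ is almost
everywhere equal to a constant $u\in[0,1)$. So $\la'=(\Id\times F_{-u})_*\la$
is an ergodic self-joining in which the two circle coordinates agree.

View $\la'$ as a measure on the suspension of $S\times S$ and apply
Lemma~\ref{average}. The resulting $\eta$ is ergodic. Its marginals equal
$\nu$, because $\mu$ is invariant under the flow. By simplicity, $\eta$ is
$\nu\ot\nu$ or $\Delta_R$ with $R\in C(S)$. Both are weakly mixing, so
$\la'=m\ot\eta$. Applying $\Id\times F_u$ gives the two alternatives.
\end{proof}

Thus, when $S$ is 2-fold simple, $C(T)$ consists exactly of the maps
$F_t\circ(\Id\times R)$, and each $F_t$ is central in $C(T)$. Every
$g\in C(T)$ rotates the circle: $\pi\circ g=\pi+p(g)$. The map
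$$
p:C(T)\to\T
$$
is a continuous surjective homomorphism. Since $F_n=\Id\times S^n$ for
$n\in\Z$, its kernel is $\Id\times C(S)$, which we identify with $C(S)$.

\section{Disjointness from weak mixing}

In this section $S$ is nontrivial, weakly mixing and 2-fold simple, and
$T=T_{S,\al}$.

\subsection{Compact subgroups of the centralizer}

\begin{Lemma}\label{compact}
Let $(Y,\kappa,V)$ be ergodic and have no eigenvalue other than $1$ in common
with $T$. If $T$ and $V$ are not disjoint, then there is a compact subgroup
$H\subset C(T)$ with $p(H)=\T$.
\end{Lemma}

\begin{proof}
Choose an ergodic joining $\la\ne\mu\ot\kappa$ and set
$$
H=\{g\in C(T):\ (g\times\Id)_*\la=\la\}.
$$
This is a closed subgroup of $C(T)$.

For $n\neq0$, the function $f=E_\la(e(n\pi)\mid Y)$ satisfies
$f\circ V=e(n\al)f$, and therefore vanishes. So $\pi_*\la_y=m$ for almost every
$y$. It follows that
\begin{equation}\label{uniform}
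\pi(x')-\pi(x)\ \text{ has distribution $m$ under }\la^{(2)} .
\end{equation}
By Proposition~\ref{joinings}, the ergodic decomposition of $\la^{(2)}$ has the
form
\begin{equation}\label{decomp}
\la^{(2)}=\int_{C(T)}\Delta_g\,d\sigma(g)+\int_\T\rho_u\,d\tau(u),
\end{equation}
with uniquely determined finite Borel measures $\sigma$ and $\tau$. By
(\ref{uniform}),
\begin{equation}\label{sum}
p_*\sigma+\tau=m .
\end{equation}
If $\sigma$ were zero, we would have $\tau=m$ and $\la^{(2)}=\mu\ot\mu$. Then
$\la$ would be the product by (\ref{square}). Thus $\sigma\neq0$.

We claim that $\sigma$ is carried by $H$. Decompose the relative square of
$\la$, on $X\times X\times Y$, into ergodic components. Their projections to
$X\times X$ give the decomposition (\ref{decomp}). As $\la$ is ergodic, under
almost every component both $(x,y)$ and $(x',y)$ have distribution $\la$. If
such a component projects to $\Delta_g$, then $x'=gx$ almost surely, and so
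$g\in H$. This proves the claim.

Let $h\in H$. Then $h_*\la_y=\la_y$ for almost every $y$, so $\Id\times h$
preserves $\la^{(2)}$. This map sends $\Delta_g$ to $\Delta_{hg}$ and $\rho_u$ to
$\rho_{u+p(h)}$. By uniqueness in (\ref{decomp}), $\sigma$ is invariant under
left translation by $h$.

Take a compact set $C\subset H$ with $\sigma(C)>\sigma(H)/2$. Then $hC$ meets
$C$ for every $h\in H$, so $H=CC^{-1}$ is compact. Finally, (\ref{sum}) gives
$m(p(H))\ge\sigma(H)>0$, and a closed subgroup of $\T$ of positive measure is
all of $\T$.
\end{proof}

\begin{Lemma}\label{flow}
If $C(T)$ has a compact subgroup $H$ with $p(H)=\T$, then some nontrivial
factor of $S$ embeds in a flow.
\end{Lemma}

\begin{proof}
The group $H_0=H\cap\ker p$ is a compact subgroup of $C(S)$. Let $\ca$ be the
$\sigma$-algebra of $H_0$-invariant subsets of $\Omega$. It is a factor of
$S$. If it were trivial, the compact group $H_0$ would act ergodically. Its
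isotypic subspaces in $L^2(\nu)$ would then be finite dimensional. They are
$S$-invariant, so $S$ would have discrete spectrum. Hence $\ca$ is nontrivial.

Given $t\in\R$, choose $h\in H$ with $p(h)=t$ mod $1$. Then
$F_th^{-1}\in\ker p=C(S)$. This element normalizes $H_0$, because $h$ does and
$F_t$ is central. So it preserves $\ca$. Let $\Phi_t$ be its restriction to
$\ca$. Another choice of $h$ changes $F_th^{-1}$ by an element of $H_0$, and so
does not change $\Phi_t$.

The identity $F_th^{-1}F_{t'}h'^{-1}=F_{t+t'}(h'h)^{-1}$ shows that $\Phi$ is a
homomorphism. If $t_n\to t$, any subsequence of the corresponding $h_n$ has a
further subsequence converging to some $h\in H$, and $p(h)=t$ mod $1$. So
$\Phi$ is continuous. Taking $t=1$ and $h=\Id$ gives $\Phi_1=S|_{\ca}$.
\end{proof}

\begin{Th}\label{main}
Let $S$ be a nontrivial weakly mixing 2-fold simple automorphism, let
$\al\in(0,1)$ be irrational, and let $T=T_{S,\al}$. The following are
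equivalent:\\
(i) $T\in\cw^\perp$;\\
(ii) $T$ is disjoint from every ergodic system with which it has no common
eigenvalue other than $1$;\\
(iii) no nontrivial factor of $S$ embeds in a flow.
\end{Th}

\begin{proof}
(iii)$\Rightarrow$(ii) follows from Lemmas~\ref{compact} and~\ref{flow}, and
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). Let $\theta$ be a factor map from $S$ onto the time one
map of a measurable flow $(\Phi_t)$ on a nontrivial space. Then
$(s,\omega)\mapsto\Phi_s\theta(\omega)$ is measure preserving and intertwines
$F_t$ with $\Phi_t$. So $\Phi_\al$ is a factor of $T$. As $\Phi_1$ is weakly
mixing, so is the flow, and so is $\Phi_\al$. A system is not disjoint from a
nontrivial factor of itself, hence $T\notin\cw^\perp$.
\end{proof}

\subsection{Multipliers}

An ergodic system is a {\em multiplier} of $\cw^\perp$ if each of its ergodic
joinings with a member of $\cw^\perp$ is again in $\cw^\perp$. The proof below
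uses relative squares in the manner of King \cite{Ki}; compare also \cite{LP}.

\begin{Th}\label{mult}
Suppose that the conditions of Theorem~\ref{main} hold, and that $\nu^{\ot4}$
is the only pairwise independent 4-fold self-joining of $S$. Then $T$ is a
multiplier of $\cw^\perp$.
\end{Th}

\begin{proof}
{\bf Step 1.} We show that all ergodic 2-fold self-joinings of $T$ are in
$\cw^\perp$. By Proposition~\ref{joinings}, each is isomorphic to $T$ or to
$T_{S\times S,\al}$, so only the latter has to be considered.

Join it with a weakly mixing system $(Y,\kappa,V)$, and denote the coordinates
by $(s,\omega_1,\omega_2,y)$. Since $T\in\cw^\perp$, the coordinate $y$ is
independent of $(s,\omega_1)$ and also of $(s,\omega_2)$. So each $\omega_i$
has conditional distribution $\nu$ given $(s,y)$.

Form the relative square over $(s,y)$ and then forget $y$. The result is a
measure $\la$ on $[0,1)\times\Omega^4$, invariant under the time $\al$ map of
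the suspension of $S^{\times4}$. Under $\la$, each triple
$(s,\omega_i,\omega_j)$ with $i\neq j$ has distribution $m\ot\nu\ot\nu$. This
property survives averaging along the flow. So the measure $\eta$ of
Lemma~\ref{average} is a pairwise independent self-joining of $S$, that is,
$\eta=\nu^{\ot4}$. This measure is weakly mixing, and hence
$\la=m\ot\nu^{\ot4}$.

For bounded real $f=f(s,\omega_1,\omega_2)$ we obtain, as in (\ref{square}),
$$
\|E(f\mid s,y)\|_2^2=\|E(f\mid s)\|_2^2 .
$$
Thus $E(f\mid s,y)=E(f\mid s)$. As $s$ and $y$ are independent, the joining is
the product.

{\bf Step 2.} Let $Z\in\cw^\perp$, let $(Y,\kappa,V)$ be weakly mixing, and take
any joining of $X$, $Z$ and $Y$. Form its relative square over $Z$, with
coordinates $(x,y,x',y',z)$. Since $Y$ and $Z$ are independent, $(y,y')$ has
distribution $\kappa\ot\kappa$, which is weakly mixing.

By Step 1, the pairs $(x,x')$ and $(y,y')$ are independent under almost every
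ergodic component, and $(y,y')$ has the same distribution under almost all of
them. So the two pairs are independent. For bounded real $f$ on $X$ and $g$ on
$Y$ with $\int g\,d\kappa=0$, this gives
$$
\|E(f(x)g(y)\mid Z)\|_2^2=E\bigl(f(x)f(x')\bigr)\,E\bigl(g(y)g(y')\bigr)=0 .
$$
Hence $y$ is independent of $(x,z)$, as required.
\end{proof}

\subsection{The counterexamples}

\begin{Cor}\label{answer}
If $S$ has 2-fold minimal self-joinings, then $T_{S,\al}$ is disjoint from
every weakly mixing system but is not quasi-disjoint from itself. If $S$ is
the Chacon map, then $T_{S,\al}$ is in addition a multiplier of $\cw^\perp$.
\end{Cor}

\begin{proof}
The only nontrivial factor of $S$ is $S$ itself. It does not embed in a flow,
since it commutes only with its powers. Apply Theorem~\ref{main} and
Proposition~\ref{notqd}. The Chacon map has minimal self-joinings of all orders
\cite{JRS}, so its pairwise independent self-joinings are product measures and
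Theorem~\ref{mult} applies.
\end{proof}

\begin{Remark}
There are exchanges of three intervals with minimal self-joinings \cite{FHZ}.
For such an $S$, formula (\ref{defT}) is an exchange of four rectangles in the
unit square. By Theorem~\ref{berg}, this member of $\cw^\perp$ is not distal.
\end{Remark}

\begin{Cor}\label{anyK}
Let $R$ be an ergodic rotation of a compact metric abelian group $K$, with an
eigenvalue of infinite order. Then $R$ is the Kronecker factor of a member of
$\cw^\perp$ which is not quasi-disjoint from itself.
\end{Cor}

\begin{proof}
There is a factor map $\chi:K\to[0,1)$ onto the rotation by some irrational
$\al\in(0,1)$. Let $S$ be the Chacon map and put
$$
T_K(z,\omega)=\bigl(Rz,\ S^{\lfloor\chi(z)+\al\rfloor}\omega\bigr).
$$
This is a joining of $R$ and $T_{S,\al}$. The orthocomplement of $L^2(K)$ is
spanned by the functions $\psi(z)f(\omega)$, where $\psi$ is a character and
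$\int f\,d\nu=0$. By Lemma~\ref{eigen} they have continuous spectral measures.
So $T_K$ is ergodic with Kronecker factor $K$, and $T_K\in\cw^\perp$ by
Corollary~\ref{answer}.

Now let $z,z',\omega$ be independent, with distributions Haar, Haar and $\nu$.
Put $t=\{\chi(z')-\chi(z)\}$ and define $\omega'$ by
$(\chi(z'),\omega')=F_t(\chi(z),\omega)$. Since $t$ is $R\times R$-invariant
and $F_t$ commutes with $F_\al$, this defines a self-joining of $T_K$. Its
Kronecker factors are independent. It is not the product, because
$\omega'\in\{\omega,S\omega\}$.
\end{proof}

\section{Eigenvalues of higher order self-joinings}

If two systems are not disjoint, each has a nontrivial common factor with a
countable self-joining of the other. Answering a question of de la Rue, Kousek
\cite{Ko} showed that disjoint systems of zero entropy can have this property
too. In his examples the common factors are already present in 2-fold
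self-joinings.

Call two ergodic systems {\em $k$-disjoint} if every ergodic $k$-fold
self-joining of one is disjoint from every ergodic $k$-fold self-joining of the
other. Kousek asked whether 2-disjointness excludes the property above
\cite[Question 2.4]{Ko}. He expected a negative answer, for higher orders as
well. We confirm this for every $k$. Our systems are distal, so by
Theorem~\ref{berg} only eigenvalues have to be controlled.

\begin{Lemma}\label{rigid}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$ preserving $\mu$.
Suppose that, for a sequence $(N_n)$ and every $\vep>0$,
\begin{equation}\label{return}
\liminf_{n\to\infty}\mu\{x:\ d(T^{N_n}x,x)<\vep\}\ge\frac{k}{k+1}.
\end{equation}
If $\zeta$ is an eigenvalue of an ergodic $k$-fold self-joining of $T$, then
$\zeta^{N_n}\to1$.
\end{Lemma}

\begin{proof}
Let $\la$ be the joining and $f$ an eigenfunction with $|f|=1$. Given
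$\delta>0$, choose a continuous $f'$ on $X^k$ with
$\|f-f'\|_{L^1(\la)}<\delta$. Choose $\vep>0$ so that $f'$ changes by less than
$\delta$ when each coordinate moves by less than $\vep$.

Let $A_n$ be the set of points all of whose $k$ coordinates are moved less than
$\vep$ by $T^{N_n}$. By (\ref{return}), $\liminf\la(A_n)\ge1/(k+1)$. Moreover,
$$
|\zeta^{N_n}-1|\,\la(A_n)
=\int_{A_n}\bigl|f\circ(T^{\times k})^{N_n}-f\bigr|\,d\la\le3\delta .
$$
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{Th}\label{kdis}
For every $k\ge1$ there are irrational numbers $\al_1,\al_2$ and real analytic
functions $\varphi_1,\varphi_2:\T\to\R$ such that the maps
$$
T_i(x,y)=(x+\al_i,\ y+\varphi_i(x)),\qquad i=1,2,
$$
of $(\T^2,m\ot m)$ have the following properties:\\
(i) $T_1$ and $T_2$ are ergodic and $k$-disjoint;\\
(ii) the rotation by $\al_2$ is a factor of an ergodic $(k+1)$-fold
self-joining of $T_1$, and the rotation by $\al_1$ is a factor of an ergodic
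$(k+1)$-fold self-joining of $T_2$.
\end{Th}

\begin{proof}
Put $\ell=k+1$ and $g=1-\ell\cdot1_{[0,1/\ell)}$. Let $g_n$ be the Fej\'er mean
of $g$ of degree at most $n$. Then $|g_n|\le\ell$ and $g_n\to g$ in $L^1$. Like
$g$, each $g_n$ satisfies
\begin{equation}\label{zerosum}
\sum_{r=0}^{\ell-1}g_n(x+r/\ell)=0 .
\end{equation}
In particular $g_n$ has mean zero.

{\bf Step 1.} We choose the rotations by successive rational approximation.
Enumerate as $L_1,L_2,\dots$ the lines $b_1a_1+b_2a_2=b_0$ in the
$(a_1,a_2)$-plane with integer coefficients and $(b_1,b_2)\neq(0,0)$. Start
with $I_{1,0}=I_{2,0}=[0,1]$ and $N_0=0$.

At stage $n\geq 1$ choose distinct primes $q_{1,n}$ and $q_{2,n}$, larger than
$\ell$ and than all $jq_{i,j}$ with $j<n$. Take them so large that the interior
of $I_{i,n-1}$ contains a fraction $r_{i,n}$ with denominator $q_{i,n}$; it is
necessarily reduced. By the Chinese remainder theorem there is
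\begin{equation}\label{growth}
N_n\ge2^n(N_{n-1}+1)\exp\bigl(2\pi n(q_{1,n}+q_{2,n})\bigr)
\end{equation}
such that $q_{i,n}$ divides $N_{i,n}$ for $i=1,2$, where
$$
N_{1,n}=N_n,\qquad N_{2,n}=N_n+1 .
$$
For $a=r_{i,n}$ and $1\le j\le n$ we have
\begin{equation}\label{sums}
\frac1{N_{i,j}}\sum_{t=0}^{N_{i,n}-1}g_j\bigl(q_{i,j}(x+ta)\bigr)=
\begin{cases}
0 & \text{if } j<n,\\
g_n(q_{i,n}x) & \text{if } j=n .
\end{cases}
\end{equation}
Indeed, for $j<n$ the frequencies of $g_j(q_{i,j}x)$ are nonzero and smaller
than $q_{i,n}$ in absolute value, while for $j=n$ they are multiples of
$q_{i,n}$.

Choose nondegenerate closed intervals $I_{i,n}\subset I_{i,n-1}$ so close to
$r_{i,n}$ that, for all $a\in I_{i,n}$, the number $N_{i,n}a$ is within
$2^{-n}$ of an integer and (\ref{sums}) holds up to $2^{-n}$, uniformly in $x$
and $j\le n$. Shrink them so that $I_{1,n}\times I_{2,n}$ misses $L_n$.

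Finally pick $\al_i\in\bigcap_nI_{i,n}$. Then $1,\al_1,\al_2$ are rationally
independent.

{\bf Step 2.} Put $\beta_1=\al_2$ and $\beta_2=\al_1$. Let $c_{i,n}\in[0,1)$ be
congruent to $-N_{i,n}\beta_i/\ell$ modulo $1$, and define
$$
\varphi_i(x)=\frac{\beta_i}{\ell}
+\sum_{n\ge1}\frac{c_{i,n}}{N_{i,n}}\,g_n(q_{i,n}x).
$$
By (\ref{growth}), the $n$th term is at most $(2n+1)\ell\,2^{-n}$ in absolute
value on the strip $|\mathrm{Im}\,x|\le1$. So $\varphi_i$ is real analytic.
Since $q_{i,n}$ is prime to $\ell$, (\ref{zerosum}) gives
\begin{equation}\label{hidden}
\sum_{r=0}^{\ell-1}\varphi_i(x+r/\ell)=\beta_i .
\end{equation}

Suppose $T_i$ is not ergodic. Then $e(b\varphi_i(x))=h(x+\al_i)/h(x)$ for some
integer $b\neq0$ and some measurable $h$ of modulus one. Multiply these
equations over the points $x+r/\ell$. By (\ref{hidden}), $e(b\beta_i)$ is then
an eigenvalue of the rotation by $\al_i$, contrary to rational independence. So
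$T_i$ is ergodic.

The image of Lebesgue measure on $\T^{\ell+1}$ under
$$
(x,y_0,\dots,y_{\ell-1})\mapsto\bigl((x+r/\ell,\ y_r)\bigr)_{0\le r<\ell}
$$
is an $\ell$-fold self-joining of $T_i$, and so is almost every one of its
ergodic components. By (\ref{hidden}), on each such component the function
$y_0+\dots+y_{\ell-1}$ is a factor map onto the uniquely ergodic rotation by
$\beta_i$. This proves (ii).

{\bf Step 3.} By the choice of $I_{i,n}$, and by (\ref{growth}) for the terms
with index larger than $n$,
$$
\Bigl|\sum_{t=0}^{N_{i,n}-1}\varphi_i(x+t\al_i)
-\frac{N_{i,n}\beta_i}{\ell}-c_{i,n}\,g_n(q_{i,n}x)\Bigr|\le(n+\ell)2^{-n}.
$$
Hence, up to an error which tends to zero uniformly, $T_i^{N_{i,n}}$ is the map
$$
(x,y)\mapsto\bigl(x,\ y+c_{i,n}(g_n(q_{i,n}x)-1)\bigr).
$$
Now $g_n\to g$ in measure, $g=1$ on a set of measure $k/(k+1)$, and
$x\mapsto q_{i,n}x$ preserves $m$. So $T_i$ satisfies (\ref{return}) along
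$(N_{i,n})$.

Let $\la_i$ be an ergodic $k$-fold self-joining of $T_i$, $i=1,2$, and let
$\zeta$ be a common eigenvalue of $\la_1$ and $\la_2$. Lemma~\ref{rigid} gives
$\zeta^{N_n}\to1$ and $\zeta^{N_n+1}\to1$, whence $\zeta=1$. The measure
$\la_1$ is an ergodic invariant measure of the distal homeomorphism
$T_1^{\times k}$, so it defines a measure distal system (see \cite{Gl}). By
Theorem~\ref{berg}, $\la_1$ and $\la_2$ are disjoint. This proves (i).
\end{proof}

To close, we return to $\cw^\perp$. Our results rule out the description of
this class by quasi-disjointness, but they do not supply another one. In
particular we do not know the answers to the following questions.

\begin{Problem}
Is every member of $\cw^\perp$ disjoint from all ergodic systems with which it
has no common eigenvalue other than $1$, as in Theorem~\ref{main}? Is every
member of $\cw^\perp$ whose eigenvalues are all roots of unity quasi-disjoint
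from itself?
\end{Problem}

\end{document}
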